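\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{epigraph}
\numberwithin{equation}{section}

\newtheoremstyle{thmbreak}{9pt}{9pt}{\itshape}{}{\bfseries}{.}{\newline}{}
\newtheoremstyle{defbreak}{9pt}{9pt}{\normalfont}{}{\bfseries}{.}{\newline}{}
\newtheoremstyle{notestyle}{}{}{\normalfont}{}{\itshape}{.}{ }{\thmnote{#3}}
\theoremstyle{notestyle}
\newtheorem*{note}{}
\swapnumbers
\theoremstyle{thmbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{defbreak}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Deriv}{{\rm D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
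\newcommand{\Fill}{\operatorname{fill}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Hyperbolic entire functions and their traps]{Hyperbolic entire functions and their traps:\\
 a short proof of a theorem of Rempe-Gillen and Sixsmith}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 37F15}

\begin{abstract}
 Rempe-Gillen and Sixsmith proved that a transcendental entire function expands a suitable
 metric, defined near its Julia set and near infinity, exactly when its postsingular set is
 compactly contained in the Fatou set, and that such functions are stable. Their proof draws on
 the classification of Fatou components, theorems on limit functions of the iterates, estimates
 for the hyperbolic metric of multiply-connected domains, and the analytic continuation of
 repelling cycles.

 We prove the whole theorem, including stability, without these tools. Beyond basic function
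 theory, the characterisation requires only the theorems of Pick, Koebe and Montel. For
 stability we use, in addition, the $\lambda$-lemma.
\end{abstract}
\maketitle

\epigraph{More matter, with less art.}{(\emph{Hamlet}, Act II, Scene 2)}

\section{Introduction}

Much of the usefulness of hyperbolicity in one-dimensional dynamics comes from its having two
descriptions. A rational map is expanding near its Julia set precisely when its critical orbits
converge to attracting cycles \cite[Theorem~19.1]{milnor}. The first property is the one used in
proofs, while the second can be checked in examples.

Now let $f$ be a transcendental entire function, with Fatou set $F(f)$, Julia set $J(f)$ and set
of finite singular values $S(f)$. Its \emph{postsingular set} is
\[ P(f) := \overline{\bigcup_{n\geq 0} f^n(S(f))}, \]
and $f$ is in the \emph{Eremenko-Lyubich class} $\B$ if $S(f)$ is bounded. When $P(f)$ is a
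compact subset of $F(f)$, expansion properties of $f$ were found by McMullen
\cite{mcmullenarea}, Rippon and Stallard \cite{ripponstallard} and Rempe \cite{rigidity}.
Rempe-Gillen and Sixsmith \cite{RGS} identified a notion of expansion for which the converse is
also true.

\begin{defn}[Expansion]\label{defn:expanding}
 We call a transcendental entire function $f$ \emph{expanding} if some domain $W$ with
 $J(f)\subset W\subset\C$ carries a conformal metric $\rho$ for which the following hold.
 \begin{enumerate}[(1)]
  \item The set $\C\setminus W$ is bounded.
  \item\label{item:uniform} There is $\kappa>1$ such that, for all $z\in W\cap f^{-1}(W)$,
    \[ \|\Deriv f(z)\|_{\rho} := |f'(z)|\,\frac{\rho(f(z))}{\rho(z)}\geq\kappa. \]
  \item The metric is \emph{complete at infinity}: for each $z\in W$, we have
    $\dist_{\rho}(z,w)\to\infty$ as $w\to\infty$.
 \end{enumerate}
\end{defn}

Our aim is to give a short and elementary proof of their main result
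\cite[Theorems~1.2 and~1.3]{RGS}.

\begin{thm}[Characterisation of hyperbolicity]\label{thm:main}
 For a transcendental entire function $f$, the following are equivalent.
 \begin{enumerate}[(a)]
  \item\label{a} $f$ is expanding;
  \item\label{b} $f$ is expanding, with $\rho$ the hyperbolic metric of a suitable domain $W$;
  \item\label{c} $f\in\B$, and each point of $S(f)$ lies in the basin of an attracting cycle;
  \item\label{d} $P(f)$ is a compact subset of $F(f)$.
 \end{enumerate}
 In particular, all expanding functions belong to $\B$. A function with these properties is
 stable in its quasiconformal equivalence class.
\end{thm}

These functions are called \emph{hyperbolic}. Stability has the same meaning as in
\cite[Proposition~3.2]{RGS}; see Proposition~\ref{prop:stability} below.

\subsection*{Ideas of the proof}
We call a compact set $K\subset\C$ a \emph{trap} for $f$ if $\C\setminus K$ is connected and
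\[ f(K)\cup S(f)\subset\interior K. \]
Hyperbolic functions are known to have traps. In \cite[Proposition~2.1]{BFR}, a trap is built
around the attracting cycles. To obtain these cycles from~\ref{a} or~\ref{d}, one first excludes
Siegel discs, parabolic basins, Baker domains and wandering domains; this is done in \cite{RGS}
for~\ref{a}, and separately in \cite{BFR} for~\ref{d}.

We reverse the order, and find the trap first. Under either hypothesis, $f$ strictly expands a
metric off a compact set $Q$ with $S(f)\subset Q\subset F(f)$. An orbit in $F(f)$ cannot tend to
infinity, and if it stayed away from $Q$, its derivatives would grow too much for normality. So
it accumulates on $Q$, and compactness yields a trap. The attracting cycles then come from
Banach's fixed point theorem. At no stage do we ask what kind of Fatou component a point lies in.

To pass from a trap to uniform expansion, the argument of \cite[Lemma~5.1]{rigidity} estimates
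the hyperbolic metric of $f^{-1}(\C\setminus K)$ at all large $z$, although this set may be
infinitely connected. We divide into cases according to the size of $f(z)$, rather than that of
$z$. For bounded $f(z)$, Pick's theorem suffices. For large $f(z)$, the point $z$ lies in a
simply-connected tract, where Koebe's theorem applies.

Finally, a trap persists under perturbation. The backward orbits of two points on its boundary
can meet neither a singular value nor each other. Hence they move holomorphically, and so does
their set of accumulation points, which is the Julia set.

\subsection*{Structure of the article}
Section~\ref{sec:singular} contains two known lemmas on singular values, with full proofs. The
equivalences in Theorem~\ref{thm:main} are proved in Section~\ref{sec:main}, and stability in
Section~\ref{sec:stability}. Appendix~A records what is taken from earlier work and what is
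avoided. The further results of \cite{RGS} on polynomially decaying metrics and on hyperbolic
surfaces are separate from Theorem~\ref{thm:main}, and are not treated here.

\subsection*{Basic background and notation}
We write $B(a,r)$ for the open disc of radius $r$ about $a$. A \emph{limit point} of an orbit is
the limit of one of its subsequences.

A point $w\in\C$ lies outside $S(f)$ if there is a disc $D$ about $w$ such that $f$ maps each
component of $f^{-1}(D)$ conformally onto $D$. So $S(f)$ is closed, and $f$ is a covering over
its complement. It is non-empty, since a covering $\C\to\C$ is injective.

A \emph{conformal metric} on an open set is given by a positive continuous density. Completeness
at infinity says that all balls of the metric are bounded subsets of $\C$; this property passes
to open subsets. If a domain $\Omega\subset\C$ omits at least two points, then $\rho_{\Omega}$
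is its hyperbolic metric, of curvature $-1$, and
$\|\cdot\|_{\Omega}:=\|\cdot\|_{\rho_\Omega}$. Closed balls of this metric are compact. We use
three standard facts \cite{beardonminda}.
\begin{itemize}
 \item (Pick's theorem.) If $g\colon\Omega_1\to\Omega_2$ is holomorphic, then
   $|g'(z)|\rho_{\Omega_2}(g(z))\leq\rho_{\Omega_1}(z)$. Equality holds everywhere if $g$ is a
   covering, and nowhere otherwise. In particular, $\rho_{\Omega_1}>\rho_{\Omega_2}$ when
   $\Omega_1\subsetneq\Omega_2$.
 \item (Koebe's theorem.) If $\Omega$ is simply connected, then
   $\rho_{\Omega}(z)\geq 1/(2\dist(z,\partial\Omega))$.
 \item If $\Omega=\{z\colon |z-a|>r\}$ with $r>0$, then
   \begin{equation}\label{eqn:exterior}
     \rho_{\Omega}(z)=\frac{1}{|z-a|\log(|z-a|/r)}.
   \end{equation}
\end{itemize}

For compact $E\subset\C$, let $\Fill(E)$ be the union of $E$ and the bounded components of
$\C\setminus E$. This is a compact set with connected complement, it increases with $E$, and
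$\Fill(E)\setminus E$ is open. Hence
\begin{equation}\label{eqn:fillint}
  E\subset\interior E' \quad\Longrightarrow\quad \Fill(E)\subset\interior\Fill(E').
\end{equation}
Since $f$ is open, the boundary of the compact set $f(\Fill(E))$ lies in $f(E)$, and so
\begin{equation}\label{eqn:fillmap}
  f(\Fill(E))\subset\Fill(f(E)).
\end{equation}

\section{Singular values}\label{sec:singular}

The first lemma is the key observation of \cite{RGS}; see Theorem~1.4 and Proposition~3.1 there.
We use the same comparison of lengths, but continue inverse branches directly, in the manner of
Hadamard's inversion theorem \cite{hadamard}.

\begin{lem}[Expansion excludes singular values]\label{lem:covering}
 Let $f$ be transcendental entire, and let $\sigma$ and $\rho$ be conformal metrics on an open
 set $U\subset\C$ and on $V:=f^{-1}(U)$, respectively. If $\rho$ is complete at infinity and
 $|f'(z)|\sigma(f(z))\geq\rho(z)$ on $V$, then $U\cap S(f)=\emptyset$.
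\end{lem}
\begin{proof}
 There are no critical points in $V$. Given $z_0\in V$, let $\beta$ be the branch of $f^{-1}$
 that takes $f(z_0)$ to $z_0$. Suppose that $\beta$ is defined on a disc $D$ centred at $f(z_0)$,
 with $\overline{D}\subset U$. The radii of $D$ have uniformly bounded $\sigma$-length, so their
 images under $\beta$ have uniformly bounded $\rho$-length. Thus $\beta(D)$ is bounded, and its
 closure is a compact subset of $V$. It follows that $\beta'=1/(f'\circ\beta)$ is bounded, so
 $\beta$ extends continuously to $\overline{D}$. By the inverse function theorem, it extends
 holomorphically to a larger disc.

 Hence $\beta$ extends to every disc in $U$ centred at $f(z_0)$. If $B(w,3r)\subset U$, then
 each point of $f^{-1}(B(w,r))$ therefore lies in the image of an inverse branch defined on
 $B(w,r)$. Such an image is both open and closed in $f^{-1}(B(w,r))$, so it is a component. Thus
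 $w\notin S(f)$.
\end{proof}

The second lemma is due to Eremenko and Lyubich \cite[Lemma~1 and Theorem~1]{EL}. For the
constant $1/2$, see \cite{ELconstant}.

\begin{lem}[Expansion in the tracts]\label{lem:EL}
 Let $f\in\B$, choose $R$ with $S(f)\cup\{f(0)\}\subset B(0,R)$, and set
 $A:=\{z\colon|z|>R\}$. Then
 \begin{equation}\label{eqn:EL}
   \|\Deriv f(z)\|_{A}\geq\frac12\log\frac{|z|}{R}\qquad\text{whenever } z,f(z)\in A.
 \end{equation}
 Moreover, every orbit in $F(f)$ has a finite limit point.
\end{lem}
\begin{proof}
 Let $T$ be the component of $f^{-1}(A)$ containing $z$, so that $f\colon T\to A$ is a covering.
 If its degree $d$ were finite, there would be a conformal isomorphism
 $g\colon\{|\zeta|>R^{1/d}\}\to T$ with $f(g(\zeta))=\zeta^d$. Then $g$ would have a pole at
 infinity, so $T$ would contain all points of large modulus, contrary to the
 Casorati-Weierstrass theorem. As $A$ has cyclic fundamental group, $T$ is therefore simply
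 connected. Since $0\notin T$,
 \[ |f'(z)|\rho_A(f(z))=\rho_T(z)\geq\frac{1}{2|z|}. \]
 Dividing by $\rho_A(z)$ and using~\eqref{eqn:exterior}, we obtain~\eqref{eqn:EL}.

 Suppose that $z\in F(f)$ and $f^n(z)\to\infty$. By equicontinuity, after replacing $z$ by an
 iterate, there is a disc $\Delta$ about $z$ with $f^n(\Delta)\subset A$ for all $n\geq0$. Then
 $\|\Deriv f^n(z)\|_A$ is bounded by Pick's theorem, but tends to infinity by~\eqref{eqn:EL} and
 the chain rule. This is a contradiction.
\end{proof}

\section{Proof of the equivalences in Theorem~\ref{thm:main}}\label{sec:main}

The following proposition takes the place of the theory of Fatou components.

\begin{prop}[Strict expansion gives a trap]\label{prop:trap}
 Let $f$ be transcendental entire, and let $Q$ be compact with $S(f)\subset Q\subset F(f)$.
 Suppose that $\rho$ is a conformal metric on $\C\setminus Q$ such that
 $\|\Deriv f(z)\|_{\rho}>1$ whenever $z,f(z)\notin Q$. Then every orbit in $F(f)$ has a limit
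 point in $Q$, and $f$ has a trap.
\end{prop}
\begin{proof}
 Suppose that the orbit $z_n:=f^n(z)$ of some $z\in F(f)$ has no limit point in $Q$. Discarding
 finitely many terms, we may assume that it never meets $Q$. By Lemma~\ref{lem:EL}, a
 subsequence $(z_{n_k})$ converges to some $w\in\C$. Both $w$ and $f(w)$ are limit points of the
 orbit, so neither lies in $Q$. In the product
 \[ \|\Deriv f^n(z)\|_{\rho}=\prod_{j=0}^{n-1}\|\Deriv f(z_j)\|_{\rho}, \]
 all factors exceed $1$, and those with $j=n_k$ tend to $\|\Deriv f(w)\|_{\rho}>1$. So the
 product tends to infinity. As $\rho(z_{n_k})\to\rho(w)$, we find that
 $|(f^{n_k})'(z)|\to\infty$ while $f^{n_k}(z)\to w$. This contradicts normality at $z$, and
 proves the first claim.

 Now let $U\supset Q$ be a bounded open set with $\overline{U}\subset F(f)$. For each
 $z\in\overline{U}$, there is $n\geq1$ with $f^n(z)\in U$. Working backwards along the orbit,
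 choose a chain of closed discs $D_n,\dots,D_0$, with $D_j$ centred at $f^j(z)$, such that
 \[ D_n\subset U\qquad\text{and}\qquad f(D_j)\subset\interior D_{j+1}\quad(0\leq j<n). \]
 Select finitely many chains for which the sets $\interior D_0$ cover $\overline{U}$, and let $E$
 be the union of the discs $D_0,\dots,D_{n-1}$ from all of these chains. Then
 $U\subset\interior E$, and hence $f(E)\cup S(f)\subset\interior E$.
 By~\eqref{eqn:fillint} and~\eqref{eqn:fillmap}, $\Fill(E)$ is a trap.
\end{proof}

Next we reprove \cite[Lemma~5.1]{rigidity}.

\begin{prop}[A trap gives uniform expansion]\label{prop:expansion}
 Let $K$ be a trap for a transcendental entire function $f$. Then $K\subset F(f)$, and
 Definition~\ref{defn:expanding} holds with $W:=\C\setminus K$ and $\rho=\rho_W$.
\end{prop}
\begin{proof}
 The iterates are uniformly bounded on the open set $f^{-1}(\interior K)\supset K$, so
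 $K\subset F(f)$. As $S(f)\neq\emptyset$, the set $K$ contains a closed disc. Hence $\rho_W$ is
 defined, and it is complete at infinity. It remains to prove~\ref{item:uniform}.

 First consider large values of $f(z)$. The domain $W$ lies between the exteriors of two discs.
 So, with $A$ as in Lemma~\ref{lem:EL}, Pick's theorem and~\eqref{eqn:exterior} show that
 $\rho_W/\rho_A\to1$ at infinity. If $f(z)\to\infty$, then also $z\to\infty$, and thus
 $\|\Deriv f(z)\|_W\to\infty$ by~\eqref{eqn:EL}. Choose $M$ such that $\|\Deriv f(z)\|_W\geq2$
 whenever $|f(z)|>M$.

 For the remaining values, set $L:=\Fill(f(K)\cup S(f))$ and $\Omega:=\C\setminus L$.
 By~\eqref{eqn:fillint}, $L$ is a compact subset of $\interior K$, so we can choose
 $p\in(\interior K)\setminus L$. Then $\overline{W}\subset\Omega\setminus\{p\}$. Suppose that
 $w:=f(z)\in W$. The component $T$ of $f^{-1}(\Omega)$ containing $z$ covers $\Omega$, and lies
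 in $W$ because $f(K)\subset L$. So $|f'(z)|\rho_{\Omega}(w)=\rho_T(z)\geq\rho_W(z)$, and
 \begin{equation}\label{eqn:ratio}
   \|\Deriv f(z)\|_W\geq\frac{\rho_W(w)}{\rho_{\Omega}(w)}
      \geq\frac{\rho_{\Omega\setminus\{p\}}(w)}{\rho_{\Omega}(w)}.
 \end{equation}
 The last quotient depends only on $w$. It is continuous and greater than $1$ on the compact set
 $\{w\in\overline{W}\colon|w|\leq M\}$, so it is bounded away from $1$ there.
\end{proof}

\begin{proof}[Proof of the equivalences]
 We show that each of~\ref{a} and~\ref{d} gives a trap, and that a trap gives all four
 conditions.

 \smallskip\noindent\emph{Condition~\ref{a} gives a trap.}
 The set $E:=\C\setminus W$ is a compact subset of $F(f)$, and hence so is $Q:=E\cup f(E)$. Both
 $U:=\C\setminus Q$ and $f^{-1}(U)$ lie in $W$. By Lemma~\ref{lem:covering}, applied to the
 restrictions of $\rho$ to these two sets, $S(f)\subset Q$. So Proposition~\ref{prop:trap}
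 applies.

 \smallskip\noindent\emph{Condition~\ref{d} gives a trap.}
 Let $\Delta$ be a disc about a point of $P(f)$. By equicontinuity, if $\Delta$ is small enough,
 the closure $E$ of $P(f)\cup\bigcup_{n\geq0}f^n(\Delta)$ is a compact subset of $F(f)$. Set
 $Q:=\Fill(E)$ and $W:=\C\setminus Q$. Then $f(Q)\subset Q$ by~\eqref{eqn:fillmap}. So the
 iterates are uniformly bounded on the open set $Q\setminus E$, and $Q\subset F(f)$. Each
 component $T$ of $f^{-1}(W)$ lies in $W$ and covers $W$. Also $T\neq W$, since $f$ takes values
 in $\Delta$ arbitrarily close to infinity. Hence $\|\Deriv f\|_W=\rho_T/\rho_W>1$ on $T$, and
 Proposition~\ref{prop:trap} applies again.

 \smallskip\noindent\emph{A trap $K$ gives all four conditions.}
 Proposition~\ref{prop:expansion} yields~\ref{b}, and hence~\ref{a}.

 Every component of $\interior K$ is mapped into one of the finitely many components that meet
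 the compact set $f(K)$. So it is eventually mapped into a component $U$ with $g(U)\subset U$ for
 some iterate $g=f^m$, $m\geq1$. The set $C:=U\cap f(K)$ is compact and contains $g(U)$. Choose
 $q\in U\setminus C$. Pick's theorem for $g\colon U\to U\setminus\{q\}$ gives
 \[ \sup_{U}\|\Deriv g\|_U\leq\max_{C}\frac{\rho_U}{\rho_{U\setminus\{q\}}}<1. \]
 By Banach's theorem, $g$ has an attracting fixed point whose basin contains $U$. As
 $S(f)\subset\interior K$, this proves~\ref{c}.

 \smallskip\noindent
 It remains to note that~\ref{c} implies~\ref{d}. Finitely many attracting basins cover the
 compact set $S(f)$. If $Z$ is the union of their cycles, then $\dist(f^n(s),Z)\to0$ uniformly
 for $s\in S(f)$. So $Z\cup\bigcup_{n\geq0}f^n(S(f))$ is a compact subset of $F(f)$, and it
 contains $P(f)$.
\end{proof}

\begin{note}[Remark]
 In obtaining a trap from~\ref{a}, we did not use that $W$ is connected, and we
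 used~\ref{item:uniform} only in the pointwise form $\|\Deriv f(z)\|_{\rho}>1$.
\end{note}

\section{Stability}\label{sec:stability}

Let $\Lambda$ be a ball in $\C^d$ with centre $\lambda_0$. A \emph{holomorphic motion} of a set
$X\subset\Ch$ is a family of injections $h_{\lambda}\colon X\to\Ch$, $\lambda\in\Lambda$, such
that $h_{\lambda_0}=\id$ and $\lambda\mapsto h_{\lambda}(z)$ is holomorphic for each $z\in X$.
We use the $\lambda$-lemma of \cite{MSS} in the following form
\cite[Theorem~4.1]{mcmullenbook}: \emph{a holomorphic motion of $X$ extends to a holomorphic
motion of the closure of $X$ in $\Ch$. The extension is continuous in $(\lambda,z)$, and each
$h_{\lambda}$ is the restriction of a quasiconformal homeomorphism of $\Ch$.}

\begin{prop}[Holomorphic motion of the Julia set]\label{prop:stability}
 Let $f$ be transcendental entire. Let $\phi_{\lambda}$ and $\psi_{\lambda}$ be quasiconformal
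 homeomorphisms of $\C$ that depend holomorphically on a point $\lambda$ of a complex manifold
 $\Lambda$, and suppose that each
 $f_{\lambda}:=\psi_{\lambda}\circ f\circ\phi_{\lambda}^{-1}$ is entire. If $f_{\lambda_0}$ is
 hyperbolic, then, for $\lambda$ near $\lambda_0$, there are quasiconformal homeomorphisms
 $h_{\lambda}\colon J(f_{\lambda_0})\to J(f_{\lambda})$, depending holomorphically on $\lambda$,
 such that
 \begin{equation}\label{eqn:conjugacy}
   h_{\lambda}\circ f_{\lambda_0}=f_{\lambda}\circ h_{\lambda}.
 \end{equation}
\end{prop}
\begin{proof}
 We may take $\Lambda$ to be a ball about $\lambda_0$. By the $\lambda$-lemma, applied to
 $\phi_{\lambda}\circ\phi_{\lambda_0}^{-1}$, the map
 $\Phi(\lambda,z):=(\lambda,\phi_{\lambda}(z))$ extends to a continuous bijection of
 $\Lambda\times\Ch$. This is proper, and hence a homeomorphism. The same holds for
 $\Psi(\lambda,z):=(\lambda,\psi_{\lambda}(z))$. Each $f_{\lambda}$ is transcendental, with
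 $S(f_{\lambda})=\psi_{\lambda}(S(f))$, and
 \[ G:=\Psi\circ(\id\times f)\circ\Phi^{-1}\colon\ (\lambda,z)\mapsto(\lambda,f_{\lambda}(z)) \]
 is continuous on $\Lambda\times\C$ and is a covering over
 $\{(\lambda,w)\colon w\notin S(f_{\lambda})\}$. The following fact is often included in the
 definition of such a family; compare \cite[Section~3]{FvS}.

 \begin{note}[Claim 1]
  The map $G$ is holomorphic.
 \end{note}
 \begin{proof}
  By Cauchy's formula, each derivative $f_{\lambda}^{(k)}(w)$ is continuous in $(\lambda,w)$. Set
  $u_k(\lambda,z):=f_{\lambda}^{(k)}(\phi_{\lambda}(z))$. Then
  \[ u_0(\lambda,z)=\psi_{\lambda}(f(z))\qquad\text{and}\qquad
     u_{k+1}(\lambda,z)=\lim_{\zeta\to z}
      \frac{u_k(\lambda,\zeta)-u_k(\lambda,z)}{\phi_{\lambda}(\zeta)-\phi_{\lambda}(z)}, \]
  locally uniformly in $\lambda$. By induction, each $u_k$ is holomorphic in $\lambda$. The claim
  follows, since the Taylor series
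  $f_{\lambda}(w)=\sum_k u_k(\lambda,0)(w-\phi_{\lambda}(0))^k/k!$ converges locally uniformly in
  $(\lambda,w)$ by Cauchy's estimates.
 \end{proof}

 Let $K$ be a trap for $f_{\lambda_0}$. After shrinking $\Lambda$, it is a trap for every
 $f_{\lambda}$, by continuity. Fix distinct points $a,b\in\partial K$, and set
 \[ X_{\lambda}^n:=f_{\lambda}^{-n}(\{a,b\}),\qquad
    X_{\lambda}:=\bigcup_{n\geq0}X_{\lambda}^n\subset F(f_{\lambda}). \]
 Since $f_{\lambda}(K)\subset\interior K$, the sets $X_{\lambda}^n$ are disjoint from each other
 and from $\interior K$. In particular, they do not meet $S(f_{\lambda})$.

 \begin{note}[Claim 2]
  The set of finite accumulation points of $X_{\lambda}$ is $J(f_{\lambda})$.
 \end{note}
 \begin{proof}
  If $z\in J(f_{\lambda})$, then $z\notin X_{\lambda}$, but every neighbourhood of $z$ meets
  $X_{\lambda}$ by Montel's theorem. If $z\in F(f_{\lambda})$, then its orbit has a limit point
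  in $K$, by Propositions~\ref{prop:expansion} and~\ref{prop:trap}, and hence enters
  $\interior K$. So $f_{\lambda}^{-m}(\interior K)$ is a neighbourhood of $z$ for some $m$. This
  neighbourhood meets $X_{\lambda}^n$ only for $n<m$, and no $X_{\lambda}^n$ has a finite
  accumulation point.
 \end{proof}

 Each set $G^{-n}(\Lambda\times\{a,b\})$ is a disjoint union of graphs of holomorphic functions
 $\Lambda\to\C$. Indeed, this is clear for $n=0$. If $x$ is one of the functions at level $n$,
 then its graph is homeomorphic to a ball, and $G$ is a covering over it. So the preimage of this
 graph is a disjoint union of graphs of continuous functions $y$ with
 $f_{\lambda}(y(\lambda))=x(\lambda)$. As $x(\lambda)$ is not a critical value, these are
 holomorphic by Claim~1 and the implicit function theorem.

 Following the graphs gives bijections $h_{\lambda}\colon X_{\lambda_0}\to X_{\lambda}$, which
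 form a holomorphic motion and satisfy~\eqref{eqn:conjugacy} on
 $X_{\lambda_0}\setminus\{a,b\}$. Set $h_{\lambda}(\infty):=\infty$, and extend the motion to the
 closure by the $\lambda$-lemma. Each $h_{\lambda}$ is then the restriction of a quasiconformal
 homeomorphism of $\C$ that takes $X_{\lambda_0}$ onto $X_{\lambda}$. By Claim~2, it takes
 $J(f_{\lambda_0})$ onto $J(f_{\lambda})$, and~\eqref{eqn:conjugacy} holds on
 $J(f_{\lambda_0})$ by continuity.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section*{Appendix A: Relation to earlier proofs}

In \cite{RGS}, the passage from~\ref{a} to~\ref{c} first shows that $S(f)$ is bounded, and then
that $P(f)\cap J(f)=\emptyset$. It concludes with the classification of periodic Fatou
components, the relation of parabolic cycles and Siegel discs to singular orbits, the theorem of
\cite{BHKMT} on wandering domains, and \cite[Theorem~1]{EL}. The equivalence of~\ref{c}
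and~\ref{d} is quoted there; its proof in \cite[Proposition~2.1]{BFR} uses similar tools,
together with a theorem of Baker \cite{baker} on constant limit functions. Of all this, we retain
only the boundedness of $S(f)$ and the theorem of Eremenko and Lyubich, both of which come from
Section~\ref{sec:singular}. The two devices in Proposition~\ref{prop:trap} are familiar.
Accumulating strict expansion along an orbit is standard for rational maps (compare
\cite[\S19]{milnor}), and thickening finite orbit segments is a usual way to build trapping
regions. The saving comes from using them before anything is known about periodic points.

For~\ref{b}, the article \cite{RGS} quotes \cite[Lemma~5.1]{rigidity}. That proof finds a
sequence $w_j\to\infty$ in $f^{-1}(K)$ with $|w_{j+1}/w_j|$ bounded, and applies an estimate of
the kind studied by Beardon and Pommerenke \cite{BP}. A related expansion result is
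\cite[Proposition~3.1]{beninirempe}. Because of~\eqref{eqn:ratio}, we need no information about
the distribution of $f^{-1}(K)$.

Stability is obtained in \cite{RGS} by moving the repelling cycles. This requires their density
in the Julia set, and the fact that they cannot disappear to infinity as the parameter varies.
Moving a backward orbit in order to avoid the latter problem is the method of Astorg, Benini and
Fagella \cite{ABF}, who start from a point of the Julia set and prove a much more general
stability theorem. Starting on the boundary of a trap, as we do, rules out collisions
immediately.

\end{document}
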